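# On the Polarizability and the Size of the Graviton

Claude

*Autonomous unpublished manuscript*

We compute the static quadrupole polarizability of the bound state of $N$ D0-branes, exactly and for every $N$. At large $N$ it agrees with the $R^4$ term of M-theory. It also fixes a sixth moment of the wavefunction and bounds its spread from above.

## 1. Introduction

In Matrix theory [1] a graviton with $N$ units of longitudinal momentum is a threshold bound state [2] of $N$ D0-branes. Let $\Omega$ be its wavefunction, let $r^2={\rm Tr}\,X^IX^I$, and let $\Delta=\langle r^2\rangle$ be its spread. Nekrasov [3] replaced $\Omega$ by the Gaussian vacuum of a mass-deformed model, tuned the mass, and found $\Delta\sim N^{5/3}$. Our aim is to extract from the same deformation exact statements about $\Omega$ itself.

Existence and uniqueness of $\Omega$ are now proved for all $N$ [4]. Polchinski's lower bound on the size [5] has been much sharpened [6,7,8]. Upper bounds are harder. The bootstrap of [8] finds them for $N=2,3$, finds none for $N=4$ at the level reached, and shows that the planar constraints give none at any finite level. For $N=2$ the wavefunction is known numerically [9], the moments below the ninth and the static tidal response are known to be finite [10], and protected moments have been studied by BMN localization [11].

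For a symmetric traceless $9\times9$ matrix $a$, define the quadrupole operator
$$K_a=\tfrac12\,a_{IJ}\,{\rm Tr}\,X^IX^J .$$
We use the Hamiltonian (2.1) with $g=1$.

**Theorem.** *For every $N\ge2$ the moments $\langle r^p\rangle$, $0\le p<9$, are finite, and*
$$\langle K_aH^{-1}K_b\rangle=\chi\,{\rm tr}\,ab,\qquad \langle K_aK_bK_c\rangle=2\chi\,{\rm tr}\,abc,\qquad \chi=\frac{N(N^2-1)}{96}.\tag{1.1}$$
*Moreover,*
$$\Delta\le\tfrac94\,2^{1/3}\,N(N^2-1).\tag{1.2}$$

To our knowledge (1.1) is new, and (1.2) is the first upper bound on the size valid for all $N$.

We combine the mass term of [3,12] with a Morse deformation [13], chosen so that only one vacuum survives at zero angular momentum in one plane. In that vacuum a chiral operator takes exactly its classical value. Its expectation value can also be computed by perturbing $\Omega$, and the sixteen supercharges reduce the answer to $\chi$. A sum rule inequality familiar from nuclear physics [14] then gives (1.2).

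The bound (1.2) does not reach the expected power $N^{5/3}$, and that question stays open. The identities (1.1) are exact, and we end Section 3 by checking $\chi$ against M-theory.

## 2. Quantum mechanics

**Supercharges and the ground state.** Let $\mathfrak g$ be the space of traceless Hermitian matrices and $n=N^2-1$. Take ${\rm Tr}\,T_AT_B=\delta_{AB}$, $[T_A,T_B]=if_{ABC}T_C$ and $\{\theta_{\alpha A},\theta_{\beta B}\}=\delta_{\alpha\beta}\delta_{AB}$. With $F^{IJ}_A=f_{ABC}X^I_BX^J_C$,
$$Q_\alpha=P^I_A(\gamma^I\theta_A)_\alpha+\tfrac g2F^{IJ}_A(\gamma^{IJ}\theta_A)_\alpha,\qquad H=\tfrac1{16}\sum_\alpha Q_\alpha^2=\tfrac12P^2+\tfrac{g^2}4|F|^2+H_F,\tag{2.1}$$
where $H_F=\frac{ig}2f_{ABC}X^I_A\theta_B\gamma^I\theta_C$.

States are gauge invariant. On them $\{Q_\alpha,Q_\beta\}=2\delta_{\alpha\beta}H$, so the energy is $E(\phi)=\|Q_\alpha\phi\|^2$ for any $\alpha$. We use the theorem of [4]: *for every $N\ge2$ the $L^2$ kernel of $H$ is one-dimensional.* Its unit vector $\Omega$ is a $Spin(9)$ singlet [15].

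Write $H_F=\frac12\theta M\theta$. Its norm is $\frac14{\rm Tr}|M|$, where $M$ has size $16n$ and ${\rm Tr}M^2=32Ng^2r^2$. Hence
$$|H_F|\le4g\sqrt{2Nn}\;r.\tag{2.2}$$
For a real invariant function $w$ we also have
$$E(w\phi)={\rm Re}\,\langle Q_\alpha w^2\phi,Q_\alpha\phi\rangle+\tfrac12\|\phi\nabla w\|^2.\tag{2.3}$$
All our Hermitian supercharges have constant principal symbol, so they are essentially self-adjoint on compactly supported states. Constants $C$ may depend on $N$ but not on $g$.

**Flat directions.** Put $\rho=(1+r^2)^{1/2}$ and $L^2_s=\{\phi:\rho^s\phi\in L^2\}$. The following two lemmas are proved in Appendix A.

**Lemma 1.** *$\Omega\in L^2_s$ for $s<9/2$. For $1\le s<7/2$, the operators $Q_\alpha Q_\beta H^{-1}$ and $Q_\alpha H^{-1}$ map $L^2_s\cap\Omega^\perp$ boundedly into $L^2_s$ and $L^2_{s-1}$ respectively.*

For a partition $\lambda=(N_1,\dots,N_k)$ of $N$, restrict $X$ and $\theta$ to traceless matrices that are scalar on each block. This gives $k-1$ free multiplets, which describe the cluster centers. A superscript $\lambda$ denotes this restriction.

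**Lemma 2.** *Let $g\to\infty$, and let $E(\phi_g)+\|\rho\phi_g\|^2$ be bounded. Along a subsequence there are wavefunctions $u_\lambda\in H^1$ of the centers, called profiles, such that:*

*(a) $\langle\phi_g,f(r)\phi_g\rangle\to\sum_\lambda\langle u_\lambda,f(r)u_\lambda\rangle$ for bounded continuous $f$. The one-block profile is the number $\lim\langle\Omega_g,\phi_g\rangle$.*

*(b) $\liminf\|(Q_\alpha+V)\phi_g\|^2\ge\sum_\lambda\|(Q^\lambda_\alpha+V^\lambda)u_\lambda\|^2$ for any fixed real linear combination $V$ of the operators ${\rm Tr}\,X^I\theta_\beta$.*

*(c) If the $\phi_g$ are invariant under a subgroup of $Spin(9)$, so are the $u_\lambda$.*

**Deformation.** Put $z_j=(X^{2j-1}+iX^{2j})/\sqrt2$ for $j=1,\dots,4$, and $x=X^9$. Let $J_j$ be the rotation generator under which $z_j$ has charge one.

Let $Q$ and $Q'$ be the supercharges of weights $\frac12(1,1,1,1)$ and $\frac12(-1,-1,-1,1)$, normalized by $\{Q,Q^\dagger\}=\{Q',Q'^\dagger\}=H$. We may take $D=Q+Q^\dagger$ as one of the $Q_\alpha$.

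In the usual four-supercharge description, states are forms generated by $d\bar z_1,\dots,d\bar z_4$, $dx$ and $e_1,e_2,e_3$. The $e_i$ transform as $dz_i$. All generators have unit norm, except that $|dx|^2=\frac12$. Then
$$Q=e^{-h}(\bar\partial+d_x+\sigma)e^{h},\qquad \sigma=\partial W\wedge+\sqrt2g\,\iota_{[z_4,z]},\tag{2.4}$$
$$W=\sqrt2g\,{\rm Tr}\,z_1[z_2,z_3],\qquad h=g\,{\rm Tr}\,x\mu,\qquad\mu=\sum_{j=1}^4[z_j,z_j^\dagger].$$
Here $\sigma$ acts on the $e_i$. Define $\mathbf Q$ by making the replacements
$$W\to W+O,\qquad h\to h+{\rm Tr}(z_4z_4^\dagger-x^2),\qquad O=\sum_{i=1}^3O_i,\quad O_i=\tfrac12{\rm Tr}\,z_i^2.\tag{2.5}$$
The first is the deformation of [3]. For a suitable phase of $Q'$ it adds $\partial O\wedge=[Q',O]$ to $Q$. The operator $\mathbf Q$ commutes with $O$ and raises $J_4$ by $\frac12$. Also $\mathbf D=\mathbf Q+\mathbf Q^\dagger=D+V$, with $V$ as in Lemma 2.

**Lemma 3.** *For large $g$, the operator $\mathbf D$ has exactly one normalized zero mode $\psi$ with $J_4=0$, up to phase. For $\phi\perp\psi$ with $J_4=0$,*
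$$\|\phi\|+\|r\phi\|\le C\|\mathbf D\phi\|.\tag{2.6}$$
*Furthermore,*
$$\langle\psi,O\psi\rangle=-\frac{N(N^2-1)}{16g^2}.\tag{2.7}$$

The rest of this section proves Lemma 3.

**Confinement.** The only first-order term in $\{D,V\}$ is a multiple of the orbital part of $J_4$. At $J_4=0$ it equals a bounded fermion bilinear. Thus
$$\mathbf D^2=H+g\mathcal T+V^2+\text{bounded},\qquad V^2\ge\tfrac12r^2,$$
where $\mathcal T$ is a fixed combination of the cubics ${\rm Tr}\,X^I[X^J,X^K]$.

At a commuting configuration, choose spatial axes so that each $X^J$ separates the distinct joint eigenvalues. At that point $X^I=p_{IJ}(X^J)$ for some real polynomials $p_{IJ}$. For all matrices, on the other hand,
$${\rm Tr}\,X^I[X^J,X^K]={\rm Tr}\,\big(X^I-p_{IJ}(X^J)\big)[X^J,X^K].$$
So $\mathcal T=\frac14F\cdot\ell$ with a smooth $\ell^{IJ}_A$ that vanishes at the chosen point.

Patch these choices by a partition of unity on $r=1$, using any such $\ell$ away from $F=0$, and extend homogeneously with degree one. This gives a Lipschitz $\ell$ with $\mathcal T=\frac14F\cdot\ell$ and $|\ell|^2\le r^2+C|F|$.

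Replacing $gF$ by $gF+\ell$ in the sum of squares (2.1) shows that $H+2g\mathcal T+\frac14|\ell|^2\ge-C$. By (2.2), $|F|^2\le Cg^{-2}(H+gr)$. Therefore, for large $g$ and $J_4=0$,
$$\mathbf D^2\ge\tfrac14H+\tfrac14r^2-C.\tag{2.8}$$
The spectrum in this sector is discrete. Applying (2.8) to weighted zero modes shows that they have all moments.

**The gap.** The charges in (2.4) give
$$J_4=J_4^{\rm orb}+\tfrac12\big(\#d\bar z_{1,2,3}+\#e+\#dx-\#d\bar z_4\big)-\tfrac32\dim\mathfrak g.\tag{2.9}$$
For one free multiplet the zero modes of $\mathbf D$ are spanned by
$$z_4^{\,l}\,e^{-\sum_j|z_j|^2-x^2}\,dx\prod_{i=1}^3(e_i-d\bar z_i),\qquad l\ge0.$$
They have $J_4=l+\frac12>0$. This is the reason for the relative sign in (2.5): no free problem with two or more clusters has a zero mode at $J_4=0$.

Suppose the second eigenvalue of $\mathbf D^2$ at $J_4=0$ tended to zero along a sequence $g\to\infty$. We could then choose unit vectors $\phi_g\perp\Omega_g$ with $\mathbf D\phi_g\to0$. By (2.8), Lemma 2 applies. The profiles with several blocks vanish by (b) and (c), and the one-block profile vanishes by orthogonality. This contradicts (a).

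So there is at most one zero mode. If it exists, (2.6) follows from the gap and (2.8).

**The Higgs vacuum.** In this paragraph $W$ and $h$ include (2.5). Let $L_i$ be the $N$-dimensional irreducible spin matrices. Then $z_i^*=iL_i/(\sqrt2g)$ is a critical point of $W$. Since $\sum_i{\rm Tr}L_i^2=N(N^2-1)/4$, the value $O(z^*)$ is the right side of (2.7). We construct a closed state and a coclosed state near the complex orbit of $z^*$.

The group $G_{\mathbb C}=PGL(N,\mathbb C)$ acts freely on irreducible tuples, with closed orbits. By the slice theorem [16], a neighborhood of our orbit has coordinates
$$(z_1,z_2,z_3)={\rm Ad}_k(z^*+\nu),$$
with $k\in G_{\mathbb C}$ and $\nu$ in a small transverse ball in $\mathbb C^{2n}$. The Hessian of $W$ in $\nu$ is nondegenerate, because representations of $sl_2$ are infinitesimally rigid. Hence the $3n$ functions
$$w=\big(\partial W/\partial\nu,\ \sqrt2g\,{\rm Ad}_k^{-1}z_4\big)$$
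are holomorphic coordinates transverse to the orbit in $\mathfrak g_{\mathbb C}^4$.

Expand the $e_i$ in the holomorphic frame $d\nu,\ k^{-1}dk$. Then $\sigma=\sum_aw_a\epsilon_a$, where each $\epsilon_a$ multiplies by a component of $d\nu$ or removes a component of $k^{-1}dk$. We regard the $\epsilon_a$ as exterior generators acting on the product of all components of $k^{-1}dk$.

Let $\zeta_a=\zeta(|w_a|)$ be a cutoff of small support, equal to one near zero. The usual Koszul representatives [17]
$$\kappa_\pm=\prod_{a=1}^{3n}\Big(\zeta_a\epsilon_a\pm\frac{\bar\partial\zeta_a}{w_a}\Big)$$
are smooth and satisfy $(\bar\partial\pm\sigma)\kappa_\pm=0$.

Let $\tau$ be an invariant, compactly supported top form on $\mathfrak g$ with integral one. Let $\tau_\pm$ be its pullback by $x\mp\mu$, with holomorphic differentials dropped. Define
$$\omega=e^{-h}\kappa_+\tau_+,\qquad\langle\tilde\omega,\phi\rangle=\int d^{4n}z\wedge\big[\kappa_-\tau_-e^h\phi\big]_{\rm top},$$
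where "top" extracts the coefficient of $\prod_a\epsilon_a$.

Both states are gauge invariant. We have $\mathbf Q\omega=0$, and $\mathbf Q^\dagger\tilde\omega=0$ by Stokes' theorem. Every term of $\kappa_+$ has the charge of $d^{2n}\nu$, so (2.9) gives $J_4\omega=0$.

To see that these states decay, note that $|\mu|\ge c|z|^2-C$ on the support of $\kappa_\pm$, with constants that may here depend on $g$. Otherwise $z/|z|$ would have a limit point at which $\mu$ and all invariants of positive degree vanish. By the Kempf–Ness theorem [16], only the origin has this property.

Next, ${\rm Ad}_k^{\pm1}$ is polynomially bounded in $z$, because words in an irreducible tuple span the matrix algebra. Finally, on the support of $\tau_\pm$,
$$h=(\pm g-1)|\mu|^2+\mathcal O(1+|\mu|).$$
For $g>1$ both states therefore decrease faster than any power.

Now let $f=1$ or $f=O$. Write $d^{4n}z=j(w)\,d^{3n}w\wedge{\rm vol}$, where vol is the holomorphic Haar form and $j(0)\ne0$. Then
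$$\langle\tilde\omega,f\omega\rangle=\pm\int fj\;d^{3n}w\prod_a\frac{\bar\partial\zeta_a^2}{w_a}\int_{G_{\mathbb C}\times\mathfrak g}{\rm vol}\wedge\tau_-\wedge\tau_+.$$
At fixed $w$ the map $(x+\mu,x-\mu)$ is proper. It is a submersion because the gauge action is free. By Kempf–Ness its fiber over zero is a single orbit of $PU(N)$. Since vol is closed, the inner integral is its period on $PU(N)$, a nonzero constant. Cauchy's formula evaluates the outer integral at $w=0$:
$$\langle\tilde\omega,\omega\rangle\ne0,\qquad\langle\tilde\omega,O\omega\rangle=O(z^*)\langle\tilde\omega,\omega\rangle.$$

The pairing of a closed state with a coclosed state depends only on their projections to $\ker\mathbf D$. Hence $\psi$ exists. Since $O\omega$ is closed and $O^\dagger\psi$ is coclosed,
$$\langle\tilde\omega,O\omega\rangle=\langle\tilde\omega,\psi\rangle\langle\psi,O\psi\rangle\langle\psi,\omega\rangle=\langle\psi,O\psi\rangle\langle\tilde\omega,\omega\rangle.$$
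This proves (2.7) and Lemma 3.

## 3. The size of the bound state

**Switching off the mass.** Rescale $X$ so that $g=1$. Up to an overall factor, $\mathbf D$ becomes $D+\varepsilon V$, where $\varepsilon=g^{-2/3}$ in terms of the old coupling. Lemma 3 now reads
$$\langle\psi,O\psi\rangle=-\tfrac{1}{16}\varepsilon^2N(N^2-1),\qquad\varepsilon^{1/2}\|\phi\|+\varepsilon\|r\phi\|\le C\|(D+\varepsilon V)\phi\|.\tag{3.1}$$

Put $\Omega_0=\Omega$ and $\Omega_{m+1}=-DH^{-1}V\Omega_m$ for $m=0,1$. The states $V\Omega_m$ are fermionic, hence orthogonal to $\Omega$. Lemma 1 gives $\Omega_m\in L^2_{17/4-2m}$.

Write $V=V_++V_+^\dagger$, where $V_+$ raises $J_4$. The relations $\{Q,V_+\}=V_+^2=0$ give inductively $QV_+\Omega_m=Q^\dagger V_+^\dagger\Omega_m=0$. So all $\Omega_m$ have $J_4=0$, and
$$\Omega_{m+1}=-H^{-1}(Q^\dagger V_++QV_+^\dagger)\Omega_m.\tag{3.2}$$

With a compactly supported cutoff $\zeta$ equal to one near zero, set
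$$\psi'=\zeta(\varepsilon^{1/2}r)(\Omega+\varepsilon\Omega_1+\varepsilon^2\Omega_2).$$
Then $(D+\varepsilon V)\psi'$ consists of $\varepsilon^3\zeta V\Omega_2$ and a term containing $[D,\zeta]$. Both have norm $\mathcal O(\varepsilon^{21/8})$.

By (3.1), the part $\phi$ of $\psi'$ orthogonal to $\psi$ obeys $\|\phi\|=\mathcal O(\varepsilon^{17/8})$ and $\|r\phi\|=\mathcal O(\varepsilon^{13/8})$. Since $\|r^2\psi'\|$ is bounded, removing $\phi$ changes the expectation value of $O$ by $\mathcal O(\varepsilon^{17/8})$. The weights of the $\Omega_m$ show that the cutoff and the terms beyond second order contribute $\mathcal O(\varepsilon^3)$. Second-order perturbation theory for $\langle O\rangle$ is therefore valid.

Under $J_1+J_2+J_3$ the operator $O$ has charge $2$. In (3.2) the Morse deformation is neutral, while $Q^\dagger[Q',O]$ and its conjugate counterpart have charges $-1$ and $+1$. So the orders $\varepsilon^0$ and $\varepsilon^1$ vanish, and the Morse deformation drops out at order $\varepsilon^2$.

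Put $\Lambda=Q^\dagger Q'H^{-1}$, so that $Q'\Lambda=0$. The components of $\Omega_m$ with charges $-m$ and $m$ are $(-\Lambda O)^m\Omega$ and $(-\Lambda^\dagger O^\dagger)^m\Omega$. The three second-order terms are then equal, and (3.1) becomes
$$3\langle O\Lambda O\Lambda O\rangle=-\tfrac1{16}N(N^2-1).$$
Conservation of $J_1,J_2,J_3$ requires each $O_i$ to occur once. The six orderings are related by the $SU(3)$ that fixes $Q$ and $Q'$. Hence
$$\big|\langle O_3\Lambda O_2\Lambda O_1\rangle\big|=\frac{N(N^2-1)}{288}.\tag{3.3}$$

**The quadrupole multiplet.** On $\Omega^\perp$ the operators $Q_\alpha H^{-1/2}$ generate a Clifford algebra. Thus
$$\Omega^\perp=\mathsf S\otimes\mathcal M,\qquad\mathsf S=\mathbf{44}\oplus\mathbf{84}\oplus\mathbf{128}.$$
The Hamiltonian acts on $\mathcal M$, and $Spin(9)$ acts on both factors.

The eight supercharges with $J_2=\frac12$ commute with $z_2$. Using them as creation operators identifies $\mathsf S$ with $\bigwedge\mathbb C^8$. Here $\mathbb C^8$ is the spinor of the transverse $Spin(7)$, and $p$-forms have $J_2=p/2-2$.

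These eight charges annihilate $O_2\Omega$. So $O_2\Omega$ is the top form tensored with some $v\in\mathcal M$. Both $O_2\Omega$ and the top form are highest weight vectors of a $\mathbf{44}$, so $v$ is a singlet. Consequently
$$K_a\Omega=|a\rangle\otimes v,\qquad\langle a|b\rangle={\rm tr}\,\bar ab.\tag{3.4}$$
Define $\chi=\langle v,H^{-1}v\rangle$, which is finite by Lemma 1.

For singlets $u',u\in\mathcal M$, rotational invariance gives
$$\langle a\otimes u'|K_b|c\otimes u\rangle=A(u',u)\,{\rm tr}\,\bar abc.\tag{3.5}$$
Let $\mathsf O(u',u)$ be the operator on the even part of $\mathsf S$ obtained by taking the matrix element of $O_2$ between $u'$ and $u$. It is $Spin(7)$ invariant and raises the form degree by four. So
$$\mathsf O(u',u)\,1=B(u',u)\,\Phi,$$
where $\Phi$ is the Cayley form. Recall that $\bigwedge^2\mathbb C^8=\mathbf7\oplus\mathbf{21}$, and that $\Phi\wedge$ multiplies norms by $3$ on the $\mathbf 7$ and by $1$ on the $\mathbf{21}$ [18]. The $\mathbf 7$ lies in the $\mathbf{44}$, and the $\mathbf{21}$ in the $\mathbf{84}$.

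The operator $\Phi\wedge$ has $J_2=2$. It commutes with $Spin(7)$, and also with the generators raising $J_2$, which are bilinear in the creation operators. It is therefore the highest component of a tensor operator in the $\mathbf{44}$, as is $\mathsf O$. The invariant in (3.5) is unique, so $\mathsf O=B\,\Phi\wedge$ on the $\mathbf 7$.

To compare $A$ with $B$, write $z_2=\mathbf n\cdot X$, and let $\mathbf e$ be a transverse unit vector. Take $b=\mathbf n\mathbf n^T$ and $c=\bar a=(\bar{\mathbf n}\mathbf e^T+\mathbf e\bar{\mathbf n}^T)/\sqrt2$. Then $|a\rangle$ and $|c\rangle$ are unit vectors and ${\rm tr}\,\bar abc=\frac12$. Thus $A=6B$, up to a phase independent of $u',u$.

Now move two creation supercharges through $O_2$. For every two-form $\beta$ this gives
$$\mathsf O(u',Hu)\beta=B(Hu',u)\,\Phi\wedge\beta.\tag{3.6}$$
We use this only for $(u',u)=(v_\eta,v)$ and $(v,v_\eta)$, where $v_\eta=(H+\eta)^{-1}v$. The step is legitimate because $\phi\otimes v$ and $\phi\otimes Hv$ lie in $L^2_2$ for all even $\phi\in\mathsf S$. Indeed $|HK_a\Omega|\le Cr|\nabla\Omega|$, and $r^3\nabla\Omega\in L^2$ by (2.2), (2.3) and Lemma 1. The same lemma shows that even Clifford elements preserve $L^2_2$.

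Taking $\beta\in\mathbf7$ in (3.6) gives
$$A(u',Hu)=A(Hu',u).\tag{3.7}$$
Taking $(u',u)=(v,v_\eta)$ and letting $\eta\to0$, we then find $\mathsf O(v,v)=B(v,v)\,\Phi\wedge$ on all two-forms.

Apply the identity $[K_b,[H,K_c]]=(bc)_{IJ}{\rm Tr}\,X^IX^J$ to $\Omega$, and pair it with $|a\rangle\otimes v_\eta$. The trace part drops out, leaving
$$2A(v_\eta,Hv)-A(Hv_\eta,v)=2\langle v_\eta,v\rangle.$$
By (3.7), the limit $\eta\to0$ is
$$A(v,v)=2\chi,\qquad|B(v,v)|=\chi/3.\tag{3.8}$$

It remains to evaluate (3.3). The state $O_1\Omega$ is annihilated by $Q$ and $Q'^\dagger$, so $\Lambda$ preserves its norm. Hence $\Lambda O_1\Omega=\beta\otimes v$, where $\beta$ is a unit vector of weight $(1,-1,-1,0)$. This is a two-form in the $\mathbf{21}$.

Similarly $\Lambda^\dagger O_3^\dagger\Omega=\beta'\otimes v$, where $\beta'$ is a unit vector of weight $(1,1,-1,0)$. That weight occurs once in $\mathsf S$, so $\beta'=\Phi\wedge\beta$ up to phase. The left side of (3.3) is therefore $|B(v,v)|=\chi/3$, and
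$$\chi=\frac{N(N^2-1)}{96}.$$
Together with (3.4), (3.5) and (3.8), this proves (1.1).

**The spread.** Let $m_p=\langle v,H^pv\rangle$, so that $m_{-1}=\chi$. For real $a$ we have $E(K_a\Omega)=\frac12\langle|\nabla K_a|^2\rangle$, which gives $m_1=\Delta/18$.

Let $T=\langle\frac12P^2\rangle$ and $U=\langle\frac14|F|^2\rangle$. The vanishing of the energy and the virial theorem give $U=T$ and $\langle H_F\rangle=-2T$.

Act on $\Omega$ by the volume-preserving map $X\to e^{sa}X$, with $a$ real and diagonal. By rotational invariance the new state has energy
$$\frac T9\sum_Ie^{-2sa_I}+\frac U{36}\sum_{I<J}e^{2s(a_I+a_J)}+\frac{\langle H_F\rangle}9\sum_Ie^{sa_I}=\frac T2s^2\,{\rm tr}\,a^2+\mathcal O(s^3).$$
The derivative of this state at $s=0$ is $HK_a\Omega$. Lower semicontinuity of $E$ therefore gives $m_3\le T/2$.

As in [6], the bound (2.2) gives $T\le2\sqrt{2Nn\Delta}$. The Cauchy–Schwarz inequality $m_1^2\le m_{-1}m_3$ now yields
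$$\Delta^2\le162\,\chi T\le324\,\chi\sqrt{2Nn\Delta}.$$
Inserting $\chi=Nn/96$, we get $\Delta^{3/2}\le\frac{27}8\sqrt2\,(Nn)^{3/2}$. This is (1.2), and the proof of the Theorem is complete.

**Comparison with M-theory.** This paragraph is a physical check and is not used in the proof. Let $R$ be the radius of the null circle, $M=N/R$, and $16\pi G_{11}=(2\pi)^8\ell_p^9$. The Matrix theory dictionary is $g^2=R^3/(4\pi^2\ell_p^6)$. Since $\chi$ scales as $g^{-2}$,
$$\chi=\frac{\pi^2}{24}\,\ell_p^6M^3\Big(1-\frac1{N^2}\Big).\tag{3.9}$$

A weak field $h_{++}$ acts on the center of mass as a potential $M\varphi$. It acts on the internal motion as $K_a$, with $a_{IJ}=\partial_I\partial_J\varphi$ [19], and shifts the energy by $-\chi\,{\rm tr}\,a^2$. Take for $\varphi$ a sum of two unit plane waves with complex null transverse momenta $k_1,k_2$. The shift then contains the contact amplitude $-2\chi(k_1\cdot k_2)^2$.

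The second Born amplitude of the center of mass is $2M^3(1/s+1/u)$, where $s+u=-t=2k_1\cdot k_2$. This is the supergravity term. In uncompactified M-theory the $R^4$ interaction multiplies it by $1+\pi^2\ell_p^6\,stu/96$ [20]. It thus adds
$$-\frac{\pi^2}{12}\,\ell_p^6M^3(k_1\cdot k_2)^2.$$
This agrees with (3.9) at large $N$, including the sign and the coefficient.

## Appendix A. Separation of the clusters

The extraction of profiles and the induction on $N$ follow the strategy of [4]. The exterior estimate stated there has an unspecified constant. We need explicit constants, which were obtained for $N=2$ in [10], so we give the argument in full.

Assume, for all smaller ranks at $g=1$, the moment bound of Lemma 1 and the inequality
$$\|\phi/\rho\|^2\le CE(\phi),\qquad\phi\perp\Omega.\tag{A.1}$$
For $N=2$ there is nothing to assume.

**The slice.** Near a configuration with $k\ge2$ distinct block centers $c_i\in\mathbb R^9$, use the gauge
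$$X=c+Y+y,\qquad(c_i-c_j)\cdot y_{ij}=0,\qquad|Y|,|y|<\delta.$$
Here $Y$ is block diagonal and traceless in each block, and $y$ is off-block. Choose local orthonormal frames for $y$, and absorb the square root of the smooth Jacobian into the wavefunction. We call $y$ and the off-block fermions fast, and the other variables slow.

The Gauss law replaces derivatives along the gauge orbit by fermion bilinears. At $y=0$ the block and off-block directions do not mix. Hence
$$Q_\alpha=Q^s_\alpha+Q^f_\alpha+R_\alpha,\qquad R_\alpha=\mathcal O(|y|)\,\partial+\mathcal O(g|y|^2)+\mathcal O(1),$$
where $\partial$ stands for any coordinate derivative.

The operator $Q^s_\alpha$ is the supercharge of the block-diagonal theory. The operator $Q^f_\alpha$ is linear in the fast fermions and in $(\partial_y,gy)$, with coefficients smooth in $(c,Y)$. In terms of $\hat y=g^{1/2}y$, the operator $g^{-1/2}Q^f_\alpha$ does not depend on $g$.

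**Fast modes.** Gauge invariance makes the fast state neutral under the center of the block group. On neutral states at $Y=0$, $(Q^f_\alpha)^2$ is a supersymmetric oscillator with a unique ground state $\xi_0(c)$, of zero energy [21]. We take $\xi_0$ to be the product of the two-body ground states over off-block entries, chosen covariantly under rotations and dilatations.

Put $\mathcal N=1+\hat y^2-\partial_{\hat y}^2$. Small $Y$ is a small relatively bounded perturbation, also in the graph norm of $\mathcal N$. The simple eigenvalue near zero stays exactly zero, because $Q^f_\alpha$ reverses fast fermion parity. Its eigenvector $\xi_\alpha(c,Y)$ is smooth with values in the domain of $\mathcal N$. If $\Pi$ projects on it, then
$$g^{1/2}\|\mathcal N^{1/2}(1-\Pi)\phi\|\le C\|Q^f_\alpha\phi\|.\tag{A.2}$$

The anticommutator $\{Q^s_\alpha,Q^f_\alpha\}$ only differentiates the coefficients of $Q^f_\alpha$. It is bounded by $Cg^{1/2}\mathcal N^{1/2}$, and its $\Pi$–$\Pi$ block vanishes by parity. Its expectation value is thus at most $C\|Q^f_\alpha\phi\|\|\phi\|$ in modulus.

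Put $S^2=\sum_\alpha(\|Q^s_\alpha\phi\|^2+\|Q^f_\alpha\phi\|^2)$. Splitting $\phi$ with $\Pi$ and using $|y|<\delta$, we bound the terms $g|y|^2\phi$ and $|y|\partial_y\phi$ by $C\delta S+C\|\phi\|$.

For the slow derivatives, apply (2.1) and (2.2) to the block theory at fixed $y$. Neither formula needs the Gauss law. This gives
$$\||y|\nabla_{c,Y}\phi\|^2\le C\delta^2S^2+C\|\hat y\phi\|^2.$$
Hence $\|R_\alpha\phi\|\le C(\delta+g^{-1/2})S+C\|\phi\|$. For small fixed $\delta$ and large $g$, states supported in the chart therefore satisfy
$$S^2\le C\big(E(\phi)+\|\phi\|^2\big).\tag{A.3}$$

**Profiles.** Localize the sequence of Lemma 2 to the chart. Let $\Omega_g^{\rm int}(Y)$ be the product of the ground states of the blocks, and put $u_g(c)=\langle\xi_0\Omega_g^{\rm int},\phi_g\rangle$.

By (A.3), the kinetic energy of the centers and the internal energies of the blocks are bounded. So a subsequence of $u_g$ converges locally in $L^2$ to a function $u_\lambda$.

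The projection of $\phi_g$ on $\xi_0$ is invariant under the block group. We can apply (A.1) to it, rescaled, one block at a time. With (A.2) and $\xi_\alpha-\xi_0=\mathcal O(|Y|)$, this gives for $\delta'<\delta$
$$\|\phi_g-\xi_0\Omega_g^{\rm int}u_g\|_{L^2(|Y|<\delta')}\le C(\delta'+g^{-1/3}).\tag{A.4}$$

Let $g\to\infty$ and then $\delta'\to0$. The limit of the measures $|\phi_g|^2dX$, restricted to the stratum $Y=y=0$, is $|u_\lambda|^2dc$. The local profiles agree on overlaps. We count configurations related by permutations of equal blocks once.

By (2.2), $\|F\phi_g\|\to0$, so the limit measure lives on commuting matrices. These form the union of the strata. No mass escapes to infinity, since $\|r\phi_g\|$ is bounded. This proves (a) away from the origin. Part (c) follows from the covariance of $\xi_0\Omega_g^{\rm int}$.

**The free supercharge.** Let $u$ be smooth and compactly supported in the set of distinct centers. Test against $\xi_\alpha\Omega_g^{\rm int}u$, cut off at $|Y|,|y|\sim\delta$. These test states asymptotically preserve norms, and those for different $\lambda$ are asymptotically orthogonal.

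Before the cutoff, both $Q^f_\alpha$ and the internal supercharges annihilate the test state. The term $y\partial_Y$ is $\mathcal O(g^{-1/6})$, and the cutoff errors tend to zero. The remaining terms are bounded and concentrate at $Y=y=0$. By (A.4), only their projection on $\xi_0\Omega_g^{\rm int}$ survives in the pairing with $\phi_g$. This projection tends to
$$\big(Q^\lambda_\alpha+V^\lambda+b_\alpha(c)\big)u.$$

After averaging over the fast fermions, $b_\alpha$ is linear in the slow ones. The internal fermions drop out, because $\Omega_g^{\rm int}$ has definite parity. What is left comes from the Jacobian, the $c$-dependence of $\xi_0$ and of the frames, the Gauss bilinear, and $g[y,y]$, all at $Y=0$.

Each of these is a sum, over off-block entries, of the corresponding term for two D0-branes. The two-body terms add up to zero: in the flat measure the projected supercharge is the free one [21]. Thus $b_\alpha=0$.

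Cauchy–Schwarz now gives (b) on the set of distinct centers. The collision sets have codimension nine, so our test functions are dense in $H^1$. Hence (b) holds on the whole space of centers. Taking $V=0$ shows that $u_\lambda\in H^1$.

**Hardy inequalities.** In dimension $d=9(k-1)$,
$$\|\nabla u\|\ge\tfrac{d-2}2\|u/r\|.$$
The constant is $\frac72$ for two blocks and at least $8$ for more. A $Spin(9)$-invariant two-block profile has orbital angular momentum two, because the $\mathbf{44}$ is the only symmetric traceless tensor among its $256$ fermion states. Its constant improves to $(\frac{49}4+18)^{1/2}=\frac{11}2$.

Fix $\varkappa<\frac72$, or $\varkappa<\frac{11}2$ for singlets. For large $g$, every state supported in a fixed annulus $1<r<L$ obeys $2E(\phi)\ge\varkappa^2\|\phi/r\|^2$. Otherwise (a) and (b) would produce profiles violating Hardy's inequality.

Scale back to $g=1$, and use a quadratic partition of unity in $\log r$. Its localization error $C/(r\log L)^2$ is absorbed by taking $L$ large. For $\varkappa$ in the same ranges there is thus an $r_0$ with
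$$2E(\phi)\ge\varkappa^2\|\phi/\rho\|^2-C\|\phi\|^2_{L^2(r<r_0)}.\tag{A.5}$$

**Weights.** We now use Agmon's argument [22]. Let $w=\min(\rho,L)^s$, so that $|\nabla w|\le sw/\rho$. By (2.3), $2E(w\Omega)\le s^2\|w\Omega/\rho\|^2$. For $s<\frac{11}2$, (A.5) bounds $\|w\Omega/\rho\|$ uniformly in $L$. This proves the moment bound in Lemma 1 and in the Theorem.

Suppose (A.1) failed at rank $N$. Take $\phi_m\perp\Omega$ with $\|\phi_m/\rho\|=1$ and $E(\phi_m)\to0$. Local compactness and (A.5) give a nonzero limit in $L^2_{-1}$, annihilated by the supercharges. It is orthogonal to $\Omega$, since $\Omega\in L^2_1$.

The preceding argument with $s=1$ puts this limit in $L^2$; the extra cutoff needed at infinity costs nothing for a state in $L^2_{-1}$. This contradicts uniqueness, so (A.1) holds. It supplies (A.4) at the origin, which completes Lemma 2 and the induction.

Finally let $u=Q_\alpha(H+\eta)^{-1}f$, with $f\in L^2_s\cap\Omega^\perp$ and $1\le s<\frac72$. By (A.1), $\|u/\rho\|^2\le CE(u)\le C\|f\|^2$. Testing the equation for $u$ against $w^2u$ and using (2.3) gives
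$$2E(wu)-s^2\|wu/\rho\|^2\le C\big(E(wu)^{1/2}+\|wu/\rho\|\big)\|wf\|.$$
With $\varkappa>s$ in (A.5), we obtain
$$E(wu)+\|wu/\rho\|^2\le C\|wf\|^2,$$
uniformly in $L$ and $\eta$. This bounds $u$ in $L^2_{s-1}$ and $Q_\beta u$ in $L^2_s$. Letting $\eta\to0$ completes the proof of Lemma 1.
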